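\documentclass[10pt,reqno]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bh}{\mathbf{h}}
\newcommand{\Bk}{\mathbf{k}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bt}{\mathbf{t}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BN}{\mathbf{N}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BU}{\mathbf{U}}
\newcommand{\BV}{\mathbf{V}}
\newcommand{\BG}{\mathbf{\Gamma}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\p}{\partial}
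\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ns}{\nabla^s}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\qed}{\hfill $\Box$ \medskip}

\begin{document}

\title{A short proof of the high contrast limits and of the uniform
small inclusion expansion in linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari, Kang, Kim and Lee proved that the displacement around an elastic
inclusion converges as the inclusion becomes rigid or void, and that its
small volume expansion is uniform in the Lam\'e parameters. We derive both
theorems from Korn's inequality and one energy identity on the boundary of
the inclusion. The same argument covers both limits, gives the optimal
rates, and needs no upper bound on the compressional modulus.
\end{abstract}

\section{Introduction}

A very stiff elastic inclusion is usually modeled as a rigid body, and a very
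soft one as a cavity. In imaging, a small inclusion of unknown stiffness is
described by an expansion in powers of its diameter. One therefore needs to
know the error of the two limiting models, and whether the remainder of the
expansion deteriorates at high contrast. For the conductivity equation these
questions were studied in \cite{FV, NV}. For the Lam\'e system they were
answered by Ammari, Kang, Kim and Lee \cite{AKKL}, and this paper gives a
simpler proof of their two theorems.

Our first goal is the convergence theorem \cite[Theorem 4.2]{AKKL}. Let
$\lambda$, $\mu$, $\kappa$ be the compressional, shear and bulk moduli of the
inclusion. The theorem bounds the distance to the rigid solution by
$C\mu^{-1/2}$ when $\lambda$ is bounded, and the distance to the cavity
solution by $C(\kappa+\mu)^{1/4}$. We prove it in the same norms with the
rates $\mu^{-1}$ and $\kappa+\mu$, along with lower bounds which show that
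these exponents are optimal (Theorem \ref{thm-conv}). Our second goal is
\cite[Theorem 6.1]{AKKL}, which says that the expansion of \cite{AKNT} is
uniform in the moduli as long as $\lambda$ is bounded
(Theorem \ref{thm-exp}). The bound on $\lambda$ turns out to be superfluous
in both theorems.

Several other convergence proofs are known for bounded bodies. First order
rates were suggested by the computations in \cite{CDGH} and proved by Fu and
Jing \cite{FJ}, who use Dirichlet-to-Neumann maps, layer potentials and a
spectral gap for the Neumann--Poincar\'e operator. They also treat periodic
arrays and the incompressible limit, which we do not consider. Series in a
single contrast parameter are constructed in \cite{PHCG}. Variational proofs
with square root rates are given by Eberle-Blick, Garde and Hyv\"onen
\cite{EGH} and by Li and Zhang \cite[Section 2.1]{LZ}. The latter is the
shortest we know. It uses a different comparison for each limit, and takes as
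input a bound for the traction of the rigid solution and a bound for an
extension of the cavity solution.

Our method is to follow just two numbers: the size of the displacement on the
interface modulo rigid motions, and the size of the traction there. The first
is comparable to the distance to the rigid solution, and the second to the
distance to the cavity solution. Their ratio is controlled by the moduli, and
their sum is comparable to the applied load whatever the moduli are. This is
the whole proof of convergence. We do not invert integral operators, use a
minimum principle, distinguish ranges of the moduli, or estimate the limiting
solutions separately. The bound on the sum is invariant under dilations, and
for this reason it also gives the uniform expansion.

The ingredients are classical. Lemma \ref{lem-ratio} is the usual coercivity
and continuity of Dirichlet-to-Neumann maps (compare \cite{QV, FJ}). Korn's
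inequality is combined with the balance of tractions already in \cite{AKKL}.
The decomposition in Section \ref{sec-bvp} and the double Taylor expansion in
Section \ref{sec-exp} are adapted from \cite{AKNT, AKKL}.

Section \ref{sec-set} fixes the notation and lists the classical facts we
use. The energy estimates are in Section \ref{sec-energy} and the convergence
theorem is in Section \ref{sec-conv}. Section \ref{sec-bvp} passes to bounded
bodies, Section \ref{sec-exp} proves the uniform expansion, and
Section \ref{sec-mult} comments on other geometries.

\section{Problem setting and classical identities}\label{sec-set}

Let $D\subset\RR^d$, $d=2,3$, be a bounded Lipschitz domain with outward
normal $\Bn$. We suppose that $D^c:=\RR^d\setminus\overline D$ is connected,
as is needed for uniqueness in the cavity problem (see also
Section \ref{sec-mult}). The elasticity tensors of the inclusion and of the
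background act on symmetric matrices by
$$
\CC^1\xi=\lambda(\operatorname{tr}\xi)\BI+2\mu\xi,\qquad
\CC^0\xi=\lambda_0(\operatorname{tr}\xi)\BI+2\mu_0\xi,
$$
where
\begin{equation}\label{convex}
\mu>0,\quad \kappa:=\lambda+2\mu/d>0,\quad \mu_0>0,\quad d\lambda_0+2\mu_0>0 .
\end{equation}
The eigenvalues of $\CC^1$ are
$$
m_*:=\min\{2\mu,d\kappa\},\qquad m^*:=\max\{2\mu,d\kappa\}.
$$
A further standing hypothesis of \cite{AKKL}, which we assume only where
stated, is
\begin{equation}\label{sign}
(\lambda-\lambda_0)(\mu-\mu_0)>0 .
\end{equation}

Let $\ns$ be the symmetric gradient and $\Lcal_i:=\nabla\cdot\CC^i\ns$.
The tractions on $\p D$ are $T_1\Bw:=(\CC^1\ns\Bw)\Bn$ and
$T\Bw:=(\CC^0\ns\Bw)\Bn=\p\Bw/\p\nu_0$. We write $\|\cdot\|_{\pm1/2}$ for the
norms of $H^{\pm1/2}(\p D)$ and $\la\cdot,\cdot\ra$ for their pairing. Let
$\Psi$ be the space of rigid displacements, and put
$$
|\Bf|_{1/2}:=\inf_{\psi\in\Psi}\|\Bf-\psi\|_{1/2}.
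$$
A traction $\Bt$ is \emph{balanced} if it annihilates $\Psi$. In that case
\begin{equation}\label{dual}
|\la\Bt,\Bf\ra|\le\|\Bt\|_{-1/2}\,|\Bf|_{1/2}.
\end{equation}
We use two classes of background solutions. The class $\Hcal_-$ consists of
the $\Bw\in H^1(D)$ with $\Lcal_0\Bw=0$. The class $\Hcal_+$ consists of the
$\Bw\in H^1_{\rm loc}(\overline{D^c})$ such that $\Lcal_0\Bw=0$ in $D^c$,
$\Bw=O(|x|^{1-d})$ at infinity, and $T\Bw$ is balanced.

Let $\Lcal_0\Bh=0$ in $\RR^d$. The transmission, cavity and rigid solutions
$\Bu$, $\Bu_0$, $\Bu_\infty$ of \cite{AKKL} all belong to $\Bh+\Hcal_+$ in
$D^c$, and are characterized by
\begin{align}
&\Lcal_1\Bu=0 \ \mbox{ in } D,\qquad
 \Bu|_-=\Bu|_+,\quad T_1\Bu|_-=T\Bu|_+ \ \mbox{ on }\p D, \label{trans}\\
&T\Bu_0|_+=0 \ \mbox{ on }\p D, \label{hole}\\
&\Bu_\infty|_D\in\Psi,\qquad \Bu_\infty|_-=\Bu_\infty|_+ \ \mbox{ on }\p D.
\label{hard}
\end{align}
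Here $-$ and $+$ denote interior and exterior traces. The errors are measured
in the norm $W$ of \cite{AKKL}. This is the $H^1$ norm if $d=3$, and
$$
\|\Bw\|_{W(G)}^2:=\int_G\frac{|\Bw|^2}{\sqrt{1+|x|^2}}+\int_G|\nabla\Bw|^2
\qquad\mbox{if } d=2 .
$$
The notation $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $D$,
$\lambda_0$, $\mu_0$, and $X\approx Y$ means $X\lesssim Y\lesssim X$.

The proof of convergence uses three textbook facts; see \cite{OSY, McL}.

\medskip
\noindent{\it Korn's inequality.} On a bounded Lipschitz domain $G$,
\begin{equation}\label{korn1}
\inf_{\psi\in\Psi}\|\Bw-\psi\|_{H^1(G)}\le C\|\ns\Bw\|_{L^2(G)} .
\end{equation}
If $\Sigma$ is a nonempty open part of $\p G$, then $\|\cdot\|_{L^2(\Sigma)}$
is a norm on $\Psi$, and so
\begin{equation}\label{korn2}
\|\Bw\|_{H^1(G)}\le C\big(\|\ns\Bw\|_{L^2(G)}+\|\Bw\|_{L^2(\Sigma)}\big).
\end{equation}

\noindent{\it Green's formula.} If $\Bu\in H^1(D)$ and $\Lcal_1\Bu=0$, then
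\begin{equation}\label{green}
\la T_1\Bu,\phi\ra=\int_D\CC^1\ns\Bu:\ns\phi,\qquad \phi\in H^1(D),
\end{equation}
and likewise for $\Hcal_-$ with $T$ and $\CC^0$. In particular, interior
solutions have balanced tractions. For $\Bw\in\Hcal_+$ the formula holds with
$-\int_{D^c}$ in place of $\int_D$, if $\phi$ has bounded support or
$\phi=\Bw$. There is no term at infinity, since interior estimates give
$\nabla\Bw=O(|x|^{-d})$.

\medskip
\noindent{\it The formulas of Betti and Somigliana.} Put
$$
[\Bv,\Bk]:=\la T\Bv,\Bk\ra-\la T\Bk,\Bv\ra .
$$
This vanishes if $\Bv,\Bk\in\Hcal_-$. When $\Bv$ is defined on both sides of
$\p D$ we use its exterior traction, and when the second argument is a matrix
we take the bracket row by row. Let $\BG$ be the Kelvin matrix of the
background, so that $\Lcal_0\BG=\delta_0\BI$ and $\nabla\BG$ is homogeneous of
degree $1-d$. Then
\begin{equation}\label{somig}
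\Bv(x)=[\Bv,\BG(x-\cdot)],\qquad x\in D^c,\quad \Bv\in\Hcal_+ .
\end{equation}

\section{Energy estimates}\label{sec-energy}

The first lemma controls the ratio of traction to displacement.

\begin{lem}\label{lem-ratio}
If $\Bu\in H^1(D)$, $\Lcal_1\Bu=0$ and $\Bt=T_1\Bu$, then
\begin{equation}\label{ratio}
m_*|\Bu|_{1/2}\lesssim m_*\|\ns\Bu\|_{L^2(D)}\lesssim\|\Bt\|_{-1/2}
\lesssim m^*|\Bu|_{1/2}.
\end{equation}
If $\Bw\in\Hcal_\pm$, then, with the $L^2$ norm taken over the domain of $\Bw$,
\begin{equation}\label{equiv}
|\Bw|_{1/2}\approx\|T\Bw\|_{-1/2}\approx\|\ns\Bw\|_{L^2}
\approx\big(\mp\la T\Bw,\Bw\ra\big)^{1/2}.
\end{equation}
\end{lem}

\pf By \eqref{korn1} and the trace theorem,
$|\Bu|_{1/2}\lesssim\|\ns\Bu\|_{L^2}$. By \eqref{green} and the extension of
boundary values, $\|\Bt\|_{-1/2}\lesssim\|\CC^1\ns\Bu\|_{L^2}$. Taking
$\phi=\Bu$ in \eqref{green} and using \eqref{dual}, we get
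\begin{gather*}
m_*\|\ns\Bu\|_{L^2}^2\le\la\Bt,\Bu\ra\lesssim\|\Bt\|_{-1/2}\|\ns\Bu\|_{L^2},\\
\|\Bt\|_{-1/2}^2\lesssim\|\CC^1\ns\Bu\|_{L^2}^2\le m^*\la\Bt,\Bu\ra
\le m^*\|\Bt\|_{-1/2}|\Bu|_{1/2}.
\end{gather*}
This is \eqref{ratio}. The same lines with $\CC^0$ in place of $\CC^1$ give
\eqref{equiv}. For $\Hcal_+$ the pairing changes sign, and \eqref{korn1} is
applied in the part of $D^c$ inside a fixed large ball. \qed

The second lemma controls their sum, and is the source of all uniformity in
this paper. Call $\Bv\in\Hcal_+$ a \emph{response} to $\Bh\in\Hcal_-$ if there
is $\Bu\in H^1(D)$ with
\begin{equation}\label{response}
\Lcal_1\Bu=0\ \mbox{ in }D,\qquad
\Bu=\Bh+\Bv,\quad \Bt:=T_1\Bu=T\Bh+T\Bv\ \mbox{ on }\p D.
\end{equation}
This relation is linear in $(\Bh,\Bv)$. Problem \eqref{trans} says that
$(\Bu-\Bh)|_{D^c}$ is a response to $\Bh|_D$.

\begin{lem}\label{lem-sum}
If $\Bv$ is a response to $\Bh$, then
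\begin{equation}\label{sum}
|\Bu|_{1/2}+\|\Bt\|_{-1/2}\approx|\Bh|_{1/2}+|\Bv|_{1/2}\approx\|T\Bh\|_{-1/2}.
\end{equation}
\end{lem}

\pf Call the three quantities $S$, $X$ and $H$, in this order. By
\eqref{response} and \eqref{equiv}, $S\lesssim X$ and $H\lesssim X$.
Expanding $\la T\Bv,\Bv\ra=\la\Bt-T\Bh,\Bu-\Bh\ra$ gives
\begin{equation}\label{identity}
\la\Bt,\Bu\ra+\la T\Bh,\Bh\ra-\la T\Bv,\Bv\ra=\la\Bt,\Bh\ra+\la T\Bh,\Bu\ra .
\end{equation}
The first term is $\int_D\CC^1\ns\Bu:\ns\Bu\ge0$, and we discard it. By
\eqref{equiv} the rest of the left side is comparable to $X^2$. By
\eqref{dual} and \eqref{equiv} the right side is $\lesssim SH$. Thus
$X^2\lesssim SH$. Since $S\lesssim X$ and $H\lesssim X$, this forces
$X\lesssim H$ and $X\lesssim S$. \qed

\section{Convergence of solutions}\label{sec-conv}

We first add the norm $W$ to the list \eqref{equiv}. Note that \eqref{dual}
and \eqref{equiv} give
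\begin{equation}\label{bracket}
|[\Bv,\Bk]|\lesssim\|\ns\Bv\|_{L^2(D^c)}\|\ns\Bk\|_{L^2(D)},
\qquad \Bv\in\Hcal_+,\quad \Bk\in\Hcal_- .
\end{equation}

\begin{lem}\label{lem-W}
If $\Bv\in\Hcal_+$, then $\|\Bv\|_{W(D^c)}\approx\|\ns\Bv\|_{L^2(D^c)}$.
\end{lem}

\pf Fix $\rho$ with $\overline D\subset\{|x|<\rho\}$. Applying
\eqref{bracket} to \eqref{somig} and to its derivatives in $x$, we find
$$
|\Bv(x)|+|x|\,|\nabla\Bv(x)|\lesssim|x|^{1-d}\,\|\ns\Bv\|_{L^2(D^c)},
\qquad |x|\ge\rho .
$$
This bounds the $W$ norm on $\{|x|>\rho\}$. On the rest of $D^c$ use
\eqref{korn2} with $\Sigma=\{|x|=\rho\}$. The reverse inequality is trivial.
\qed

We can now prove the first theorem.

\begin{thm}\label{thm-conv}
Assume \eqref{convex}. Let $\Bu$, $\Bu_0$, $\Bu_\infty$ solve \eqref{trans},
\eqref{hole}, \eqref{hard}, and put
$H:=\|\p\Bh/\p\nu_0\|_{H^{-1/2}(\p D)}$. Then
\begin{align}
\frac{H}{1+m^*}&\lesssim\|\Bu-\Bu_\infty\|_{W(\RR^d)}\lesssim\frac{H}{m_*},
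\label{conv-inf}\\
\frac{m_*H}{1+m_*}&\lesssim\|\Bu-\Bu_0\|_{W(D^c)}\lesssim m^*H .
\label{conv-zero}
\end{align}
In particular, there is $C=C(D,\lambda_0,\mu_0)$ such that:
\begin{itemize}
\item[{\rm(i)}] $\|\Bu-\Bu_\infty\|_{W(\RR^d)}\le C\mu^{-1}H$ whenever
\eqref{sign} holds and $\mu\ge2\mu_0$;
\item[{\rm(ii)}] $\|\Bu-\Bu_0\|_{W(D^c)}\le C(\kappa+\mu)H$ for all
$\kappa,\mu>0$.
\end{itemize}
\end{thm}

This contains \cite[Theorem 4.2]{AKKL}, since $\mu^{-1}\le\mu^{-1/2}$ for
$\mu\ge1$ and $\kappa+\mu\le(\kappa+\mu)^{1/4}$ for $\kappa,\mu\le1/2$. If
$H\neq0$, the lower bounds show that the order in (i) is exact as
$\mu\to\infty$ with $\lambda$ bounded, and that the order in (ii) is exact
when $\kappa$ and $\mu$ tend to zero at comparable rates.

\medskip
\noindent{\sl Proof of Theorem \ref{thm-conv}}. Let $\Bt=T_1\Bu|_-$. In $D^c$
both $\Bu-\Bu_\infty$ and $\Bu-\Bu_0$ belong to $\Hcal_+$. On $\p D$ the first
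equals $\Bu$ modulo $\Psi$, and the second has traction $\Bt$. So
Lemma \ref{lem-W} and \eqref{equiv} give
\begin{equation}\label{distances}
\|\Bu-\Bu_\infty\|_{W(D^c)}\approx|\Bu|_{1/2},\qquad
\|\Bu-\Bu_0\|_{W(D^c)}\approx\|\Bt\|_{-1/2}.
\end{equation}
By Lemmas \ref{lem-ratio} and \ref{lem-sum},
$$
m_*|\Bu|_{1/2}\lesssim\|\Bt\|_{-1/2}\lesssim m^*|\Bu|_{1/2},\qquad
|\Bu|_{1/2}+\|\Bt\|_{-1/2}\approx H .
$$
Together with \eqref{distances}, these relations give all four inequalities
with the norms taken over $D^c$. In $D$ we have $\ns\Bu_\infty=0$, so
\eqref{korn2} with $\Sigma=\p D$, the trace theorem in $D^c$ and
\eqref{ratio} give
$$
\|\Bu-\Bu_\infty\|_{H^1(D)}\lesssim
\|\ns\Bu\|_{L^2(D)}+\|\Bu-\Bu_\infty\|_{W(D^c)}\lesssim H/m_* .
$$
In case (i) we have $\lambda>\lambda_0$, hence $d\kappa>2\mu-2\mu_0\ge\mu$ and
$m_*\ge\mu$. For (ii), note that $m^*\le d(\kappa+\mu)$. \qed

\section{Boundary value problems}\label{sec-bvp}

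Let $\Omega\supset\overline D$ be a bounded Lipschitz domain, and let
$\Bg\in H^{-1/2}(\p\Omega)$ be balanced. With $\CC=\CC^1$ in $D$ and
$\CC=\CC^0$ elsewhere, let $\Bu\in H^1(\Omega)$ solve
\begin{equation}\label{bvp}
\nabla\cdot\CC\ns\Bu=0\ \mbox{ in }\Omega,\qquad
\frac{\p\Bu}{\p\nu_0}=\Bg\ \mbox{ on }\p\Omega,\qquad
\Bu\perp\Psi\ \mbox{ in }L^2(\p\Omega).
\end{equation}
Let $\BU$ be the solution of the same problem with $\CC=\CC^0$ everywhere.

Theorem \ref{thm-conv} holds for this problem with $\Bh=\BU$ and the norms of
$H^1(\Omega)$ and $H^1(\Omega\setminus\overline D)$. To see this, replace
$\Hcal_+$ by the class of background solutions in
$\Omega\setminus\overline D$ which, on $\p\Omega$, are traction free and
orthogonal to $\Psi$. Lemma \ref{lem-W} then follows directly from
\eqref{korn1}, and the other proofs are unchanged. From now on $\Hcal_+$ has
its original meaning.

The expansion involves the Neumann function of the background. If
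$\{\psi_l\}$ is a basis of $\Psi$ that is orthonormal in $L^2(\p\Omega)$, this
function is defined for $y\in\Omega$ by
$$
\Lcal_0\BN(\cdot,y)=-\delta_y\BI\ \mbox{ in }\Omega,\qquad
\frac{\p\BN(\cdot,y)}{\p\nu_0}=-\sum_l\psi_l(\cdot)\psi_l(y)^T
\ \mbox{ on }\p\Omega,
$$
with columns orthogonal to $\Psi$ in $L^2(\p\Omega)$. (In \cite{AKKL} only the
translational part $-|\p\Omega|^{-1}\BI$ of the traction is written. The
rotational part is needed to balance moments.) Betti's formula gives
$\BN(x,y)=\BN(y,x)^T$. The regular part
$$
\BR(x,y):=\BN(x,y)+\BG(x-y)
$$
is smooth in $\Omega\times\Omega$. Its columns are background solutions in
$x$, and its rows are background solutions in $y$.

To evaluate $\BN$ at points of $\p\Omega$ we quote a regularity result for the
background alone. There is $r>d-1$ such that a background solution in $\Omega$,
normalized modulo $\Psi$, has the nontangential maximal function of its
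gradient bounded in $L^r(\p\Omega)$ by a constant times the $L^r$ norm of its
traction. (For $d=3$ see \cite{DKV, DK}; for $d=r=2$ see also
\cite[Theorem 1.1]{GSS}.) The gradient is then
$O(\operatorname{dist}(x,\p\Omega)^{-(d-1)/r})$, so the solution is H\"older
continuous on $\overline\Omega$, with the corresponding estimate. The boundary
data defining $\BR(\cdot,y)$ depend smoothly on $y$ in $L^\infty(\p\Omega)$.
Hence
\begin{equation}\label{Nreg}
y\mapsto\BR(\cdot,y)\ \mbox{ is a smooth map from $\Omega$ to }
C(\overline\Omega).
\end{equation}

\begin{lem}\label{lem-rep}
Let $\Bu$ solve \eqref{bvp}. There are a background solution $\Bh$ in $\Omega$
and a response $\Bv$ to $\Bh|_D$ such that
\begin{align}
(\Bu-\BU)(x)&=-[\Bv,\BN(x,\cdot)],\qquad x\in\p\Omega, \label{rep-u}\\
(\Bh-\BU)(x)&=-[\Bv,\BR(x,\cdot)],\qquad x\in\Omega. \label{rep-h}
\end{align}
\end{lem}

\pf Let $x\in\Omega\setminus\overline D$, and apply Betti's formula in
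$\Omega\setminus\overline D$ to $\Bu-\BU$ and the columns of $\BN(\cdot,x)$.
The terms on $\p\Omega$ vanish, because there $\Bu-\BU$ is traction free and
orthogonal to $\Psi$. Since $[\BU,\BN(x,\cdot)]=0$, we obtain
$(\Bu-\BU)(x)=-[\Bu,\BN(x,\cdot)]$. By \eqref{Nreg} this extends to
$x\in\p\Omega$. Define
$$
\Bh(x):=\BU(x)-[\Bu,\BR(x,\cdot)]\ \mbox{ in }\Omega,\qquad
\Bv(x):=[\Bu,\BG(x-\cdot)]\ \mbox{ in }D^c .
$$
These are background solutions, and $\Bu=\Bh+\Bv$ in
$\Omega\setminus\overline D$. Thus $\Bv$ is of class $H^1$ up to $\p D$ and
has balanced traction. Also $\Bv=O(|x|^{1-d})$, because $T\Bu|_+$ annihilates
constants. So $\Bv$ is a response to $\Bh|_D$. Finally
$[\Bu,\Bk]=[\Bv,\Bk]$ for all $\Bk\in\Hcal_-$, which gives both formulas.
\qed

\section{Uniformity of the small volume expansion}\label{sec-exp}

Let $D=z_0+\epsilon B$, where $z_0\in\Omega$ and $B$ is a fixed domain as in
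Section \ref{sec-set}. We take the definition of the elastic moment tensors
from \cite{AKNT, AKKL}. Let $\Scal^0_B$ and $\Scal^1_B$ be the single layer
potentials on $\p B$ for $\Lcal_0$ and $\Lcal_1$. For a multi-index $\alpha$
and a coordinate vector $\Be_j$, let $(\varphi^j_\alpha,\theta^j_\alpha)$ be
densities in $H^{-1/2}(\p B)$ solving
\begin{equation}\label{inteq}
\Scal^1_B[\theta]=\BP+\Scal^0_B[\varphi],\qquad
T_1\Scal^1_B[\theta]\big|_-=T\BP+T\Scal^0_B[\varphi]\big|_+
\quad\mbox{on }\p B
\end{equation}
with $\BP=y^\alpha\Be_j$. Then
$$
M^j_{\alpha\beta}(B):=\int_{\p B}y^\beta\varphi^j_\alpha\,d\sigma .
$$
Condition \eqref{sign} is imposed in \cite{AKKL} for the solvability of
\eqref{inteq}, following \cite{ES}. For us the densities only serve to name
the coefficients, and we use no estimate for them.

\begin{thm}\label{thm-exp}
Assume \eqref{convex} and \eqref{sign}, and let $\Bu$ solve \eqref{bvp}. There
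are $\epsilon_0>0$ and $C$, depending only on $\Omega$, $z_0$, $B$,
$\lambda_0$ and $\mu_0$, such that for $\epsilon\le\epsilon_0$ and
$x\in\p\Omega$
\begin{multline}\label{expansion}
\Bu(x)=\BU(x)-\sum_{j=1}^d\sum_{|\alpha|=1}^d\sum_{|\beta|=1}^{d+1-|\alpha|}
\frac{\epsilon^{|\alpha|+|\beta|+d-2}}{\alpha!\,\beta!}\,
\p^\alpha U_j(z_0)\,\p_z^\beta\BN(x,z_0)\,M^j_{\alpha\beta}(B)\\
+\BE(x),
\end{multline}
where
$\|\BE\|_{L^\infty(\p\Omega)}\le C\epsilon^{2d}\|\Bg\|_{H^{-1/2}(\p\Omega)}$.
\end{thm}

This is \cite[Theorem 6.1]{AKKL} without the restriction $\lambda\le\Lambda$.

\medskip
\noindent{\sl Proof of Theorem \ref{thm-exp}}. Normalize $z_0=0$ and
$\|\Bg\|_{H^{-1/2}(\p\Omega)}=1$, and write $\|\cdot\|_\infty$ for the norm of
$L^\infty(D)$. If $\Bv$ is a response to $\Bh$ and $\Bk\in\Hcal_-$, then
\eqref{bracket}, \eqref{equiv} and Lemma \ref{lem-sum} give
\begin{equation}\label{key}
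|[\Bv,\Bk]|\le C\|\ns\Bh\|_{L^2(D)}\|\ns\Bk\|_{L^2(D)}
\le C\epsilon^d\|\nabla\Bh\|_\infty\|\nabla\Bk\|_\infty .
\end{equation}
Here $C$ is independent of $\lambda$ and $\mu$. It is also independent of
$\epsilon$, since the dilation from $B$ to $D$ preserves responses and
multiplies both sides of the first inequality by $\epsilon^{d-2}$. We shall
apply \eqref{key} three times.

Take $\Bh$ and $\Bv$ from Lemma \ref{lem-rep}. Differentiating \eqref{rep-h}
in $x$ and applying \eqref{key}, we get
$$
\|\nabla(\Bh-\BU)\|_\infty\le C\epsilon^d\|\nabla\Bh\|_\infty
\le C\epsilon^d\big(\|\nabla(\Bh-\BU)\|_\infty+\|\nabla\BU\|_\infty\big).
$$
For small $\epsilon$ the first term on the right can be absorbed, and so
\begin{equation}\label{hU}
\|\nabla(\Bh-\BU)\|_\infty\le C\epsilon^d .
\end{equation}

Fix $x\in\p\Omega$. Let $\BP_p$ and $\BQ_q$ be the homogeneous terms of degrees
$p$ and $q$ in the Taylor series at $0$ of $\BU$ and $\BN(x,\cdot)$. Since
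$\Lcal_0$ is homogeneous with constant coefficients, $\BP_p$ and the rows of
$\BQ_q$ are background solutions. Put
$$
\varphi_p:=\sum_{j=1}^d\sum_{|\alpha|=p}\frac{\p^\alpha U_j(0)}{\alpha!}\,
\varphi^j_\alpha,\qquad \BV_p:=\Scal^0_B[\varphi_p].
$$
By linearity, $\varphi_p$ and the same combination of the $\theta^j_\alpha$
solve \eqref{inteq} with $\BP=\BP_p$. In particular $T\BV_p|_+$ is balanced.
The two traces of $\BV_p$ on $\p B$ agree, and
$T\BV_p|_+-T\BV_p|_-=\varphi_p$. Hence Betti's formula in $B$ gives
$[\BV_p,\Bk]=\la\varphi_p,\Bk\ra$ on $\p B$ for every background solution
$\Bk\in H^1(B)$. Constant $\Bk$ show that $\varphi_p$ has mean zero, so
$\BV_p=O(|y|^{1-d})$. Therefore $\Bv_p(y):=\epsilon^p\BV_p(y/\epsilon)$ is a
response of $D$ to $\BP_p$, and
$$
[\Bv_p,\BQ_q]=\epsilon^{p+q+d-2}\int_{\p B}\BQ_q\,\varphi_p\,d\sigma .
$$
This is exactly the part of the sum in \eqref{expansion} with $|\alpha|=p$ and
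$|\beta|=q$. By \eqref{rep-u} it follows that
$$
-\BE(x)=\Big[\Bv-\sum_{p=1}^d\Bv_p,\ \BN(x,\cdot)\Big]
+\sum_{p=1}^d\Big[\Bv_p,\ \BN(x,\cdot)-\sum_{q=1}^{d+1-p}\BQ_q\Big].
$$

We estimate both terms by \eqref{key}, noting that by \eqref{Nreg} the
derivatives of $\BN(x,\cdot)$ near $0$ are bounded uniformly in
$x\in\p\Omega$. The field $\Bv-\sum_p\Bv_p$ is a response to
$\Bh-\sum_p\BP_p$, whose gradient in $D$ is $O(\epsilon^d)$ by \eqref{hU} and
Taylor's theorem. So the first term is at most $C\epsilon^{2d}$. By Taylor's
theorem again, the $p$th summand in the second term is at most
$C\epsilon^d\,\epsilon^{p-1}\,\epsilon^{d+1-p}=C\epsilon^{2d}$. \qed

\section{Multiple inclusions and inclusions with holes}\label{sec-mult}

Suppose that $D$ has finitely many components with disjoint closures. On $D$
and $\p D$, let $\Psi$ stand for the displacements which are rigid on each
component. With Korn's inequality applied to each component, all the proofs
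remain valid. The constants now depend on the distances between the
components.

For small inclusions $D_s=z_s+\epsilon B_s$ at distinct fixed points, the
expansion is the sum of the individual ones. Indeed, let $[\cdot,\cdot]_s$ be
the bracket on $\p D_s$. As in Lemma \ref{lem-rep},
$\Bu-\BU=-\sum_s[\Bu,\BN(x,\cdot)]_s$, and $[\Bu,\BG(x-\cdot)]_s$ is a response
of $D_s$ to
$$
\Bh_s(x):=\BU(x)-[\Bu,\BR(x,\cdot)]_s-\sum_{l\ne s}[\Bu,\BN(x,\cdot)]_l .
$$
The absorption leading to \eqref{hU} applies to
$\max_s\|\nabla(\Bh_s-\BU)\|_{L^\infty(D_s)}$, and the rest of the proof is
carried out for each $s$.

Finally, let $D$ be connected and suppose that $D^c$ has bounded components.
In these holes \eqref{hole} determines $\Bu_0$ only up to rigid displacements,
so Theorem \ref{thm-conv}(ii) has no meaning there. Part (i) and
Theorem \ref{thm-exp} persist. Lemma \ref{lem-sum} uses only that the interior
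energy is nonnegative, so it applies to the domain $\widetilde D$ obtained by
filling the holes. Since $\p\widetilde D\subset\p D$, the proof of
Lemma \ref{lem-ratio} still gives
$m_*|\Bu|_{1/2}\lesssim m_*\|\ns\Bu\|_{L^2(D)}\lesssim\|\Bt\|_{-1/2}$, with the
boundary norms taken on $\p\widetilde D$. Part (i) follows as before, using
the Dirichlet estimate for $\Lcal_0$ in the holes. In Section \ref{sec-exp}
the boundaries of the holes contribute nothing to the brackets, by Betti's
formula.

\section{Conclusion}

Both theorems of \cite{AKKL} follow from the identity \eqref{identity}, in
which the energy of the inclusion has a sign and can be dropped. The moduli
enter only through the extreme eigenvalues in \eqref{ratio}. Consequently
\eqref{conv-inf}, \eqref{conv-zero} and \eqref{key} hold, with the same proofs,
for an anisotropic inclusion with measurable coefficients whose elasticity
tensor lies between $m_*$ and $m^*$. We have not tracked how the constants
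depend on the shape, so the results say nothing about thin or nearly touching
inclusions.

\begin{thebibliography}{99}

\bibitem{AKKL} H. Ammari, H. Kang, K. Kim, and H. Lee, Strong convergence of
the solutions of the linear elasticity and uniformity of asymptotic expansions
in the presence of small inclusions, J. Differential Equations 254 (2013),
4446--4464; arXiv:1212.6889.

\bibitem{AKNT} H. Ammari, H. Kang, G. Nakamura, and K. Tanuma, Complete
asymptotic expansions of solutions of the system of elastostatics in the
presence of an inclusion of small diameter and detection of an inclusion,
J. Elasticity 67 (2002), 97--129.

\bibitem{CDGH} R. Craster, A. Diatta, S. Guenneau, and H. Hutridurga, On
near-cloaking for linear elasticity, arXiv:1803.01360.

\bibitem{DK} B. E. J. Dahlberg and C. E. Kenig, $L^p$ estimates for the
three-dimensional systems of elastostatics on Lipschitz domains, in
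{\sl Analysis and Partial Differential Equations}, Lecture Notes in Pure and
Appl. Math. 122, Dekker, 1990, 621--634.

\bibitem{DKV} B. E. J. Dahlberg, C. E. Kenig, and G. C. Verchota, Boundary
value problems for the systems of elastostatics in Lipschitz domains, Duke
Math. J. 57 (1988), 795--818.

\bibitem{EGH} S. Eberle-Blick, H. Garde, and N. Hyv\"onen, Direct
reconstruction of general elastic inclusions, arXiv:2507.04831.

\bibitem{ES} L. Escauriaza and J. K. Seo, Regularity properties of solutions
to transmission problems, Trans. Amer. Math. Soc. 338 (1993), 405--430.

\bibitem{FV} A. Friedman and M. Vogelius, Identification of small
inhomogeneities of extreme conductivity by boundary measurements: a theorem on
continuous dependence, Arch. Ration. Mech. Anal. 105 (1989), 299--326.

\bibitem{FJ} X. Fu and W. Jing, Uniform convergence for linear elastostatic
systems with periodic high contrast inclusions, arXiv:2207.05367.

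\bibitem{GSS} J. Geng, Z. Shen, and L. Song, Boundary Korn inequality and
Neumann problems in homogenization of systems of elasticity, Arch. Ration.
Mech. Anal. 224 (2017); arXiv:1608.07736.

\bibitem{LZ} H. Li and J. Zhang, Gradient concentration in elasticity with
nearly touching cavities or inclusions of finite stiffness, arXiv:2611.38661.

\bibitem{McL} W. McLean, {\sl Strongly Elliptic Systems and Boundary Integral
Equations}, Cambridge University Press, 2000.

\bibitem{NV} H.-M. Nguyen and M. S. Vogelius, A representation formula for the
voltage perturbations caused by diametrically small conductivity
inhomogeneities. Proof of uniform validity, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 26 (2009), 2283--2315.

\bibitem{OSY} O. A. Oleinik, A. S. Shamaev, and G. A. Yosifian,
{\sl Mathematical Problems in Elasticity and Homogenization}, North-Holland,
1992.

\bibitem{PHCG} L. A. Poveda, S. Huepo, V. M. Calo, and J. Galvis, Asymptotic
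expansions for high-contrast linear elasticity, arXiv:1410.0299.

\bibitem{QV} A. Quarteroni and A. Valli, {\sl Domain Decomposition Methods for
Partial Differential Equations}, Oxford University Press, 1999.

\end{thebibliography}

\end{document}
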